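# Isolated triads and long-time recurrence in a diatomic FPUT lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the recurrent exchange of energy between optical and acoustical modes, recently observed in simulations of the diatomic Fermi–Pasta–Ulam–Tsingou (FPUT) lattice, occurs in the full equations of motion. We first show that exact resonant triads do not form extended networks, however large the lattice. If the number of cells $N$ is odd or a power of two, each mass ratio admits at most one triad and its mirror image. For arbitrary $N$, all but a fraction $O(1/N)$ of the triads are isolated in this sense. For an isolated triad with generic wavenumbers and almost every shape of small initial data, the recurrence lasts for exponentially long times. Finally, we treat a single excited optical mode. Its energy is transferred and recovered almost completely, with an explicit period that contains a logarithm of the amplitude. The results also cover the diatomic Toda lattice and the precompressed granular chain.

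## 1 Introduction

The recurrence found by Fermi and his collaborators [1] showed that a weakly nonlinear chain need not share its energy quickly among its modes. Resonant interactions have since become a standard way to describe this sharing [2]. The exact resonances of the monatomic chain have been studied with cyclotomic methods [3], and none of them involves only three waves.

A diatomic chain has two branches of modes. At large mass ratio the energy of the optical branch is frozen for long times [4, 5]. At mass ratios up to 3, one optical and two acoustical modes can resonate [6]. A similar process occurs in chains with alternating springs [7].

Deng, Pezzi, Lin and Onorato [8] gave a criterion for three prescribed modes to resonate at some mass ratio. In a chain of 32 particles they observed numerically that this resonance produces a new type of recurrence, and they reproduced it with a three-mode truncation. The truncation assumes that the triad is isolated, which they expected to fail in large lattices. It has no error estimate, and its period is matched to the simulation by adjusting a small acoustical seed.

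The closest analytical results concern very short chains or times of the order of one energy exchange. Bruggeman and Verhulst [9] studied normal forms for four and eight alternating masses, and found cubic resonances at mass ratios $2$ and $4/3$. Giannoulis [10] justified amplitude equations for diatomic chains with on-site potentials. For nonlinear Schrödinger equations, persistent beating has been obtained by perturbing an integrable resonant normal form [11], and logarithmic recurrence times by matched asymptotics [12]. We use ideas of both kinds.

In this work we address the three points left open in [8]. Theorem 1 establishes the isolation of triads in lattices of arbitrary size. Theorem 2 justifies the three-mode description for times $\exp(\epsilon^{-b})$, where $\epsilon$ is the amplitude and one cycle takes a time of order $\epsilon^{-1}$. Theorem 3 gives the period for a single optical mode with no adjustable parameter, and covers exponentially many cycles for the configuration simulated in [8].

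Section 2 introduces the model and Section 3 treats the isolation of triads. Section 4 describes the three-mode system. Recurrence in the full lattice is proved in Section 5 for generic data and in Section 6 for a single optical mode. Section 7 discusses robustness, and Section 8 concludes. Two technical arguments are given in the Appendices.

## 2 The diatomic $\alpha$-FPUT model

Consider a ring of $2N$ particles, with mass $m_1$ at even sites and $m_2>m_1$ at odd sites. In terms of the strains $r_n=y_{n+1}-y_n$, the Hamiltonian is

$$H=\sum_{n=1}^{N}\Big(\frac{p_{2n}^2}{2m_1}+\frac{p_{2n-1}^2}{2m_2}\Big)+\sum_{n=1}^{2N}V(r_n),\qquad V(r)=\frac\kappa2r^2+\frac\alpha3r^3+O(r^4).\tag{1}$$

Here $V$ is analytic near $0$, $\kappa>0$ and $\alpha\ne0$. The total momentum is zero. Put

$$\mu=\frac{4m_1m_2}{(m_1+m_2)^2},\qquad \theta=\frac{\pi k}{N},\qquad \rho e^{2i\psi}=\frac{m_2+m_1e^{2i\theta}}{m_1+m_2},$$

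where $k$ is taken modulo $N$, $\rho=\sqrt{1-\mu\sin^2\theta}$ and $|\psi|<\pi/4$. The optical $(+)$ and acoustical $(-)$ frequencies are

$$\omega_\pm=\sqrt{\kappa\,\frac{m_1+m_2}{m_1m_2}}\;\Omega_\pm,\qquad \Omega_\pm^2=1\pm\rho.\tag{2}$$

Substitution in the linearized equations gives the strain eigenvectors $e_{2n}=ue^{2in\theta}$, $e_{2n-1}=\bar ue^{2in\theta}$. On the acoustical branch $u=e^{i\psi}$, and on the optical branch $u=ie^{i\psi}$. The acoustical mode $k=0$ is absent. We use normal variables defined by

$$r=\sum_{k,\pm}\sqrt{\frac{\omega_{\pm,k}}{4\kappa N}}\,\big(a_{\pm,k}\,e_{\pm,k}+\text{c.c.}\big),$$

so that $i\dot a=\partial H/\partial\bar a$ and the quadratic part of $H$ is $H_2=\sum\omega|a|^2$.

As noted in [6], every three-wave resonance has the form

$$k_1+k_2\equiv k_3,\qquad \omega_{-,k_1}+\omega_{-,k_2}=\omega_{+,k_3}.\tag{3}$$

To see this for all real wavenumbers, write $\Omega_-=\sqrt2\sin\vartheta$ and $\Omega_+=\sqrt2\cos\vartheta$, where $\sin2\vartheta=\sqrt\mu\,|\sin\theta|$ and $0\le\vartheta<\pi/4$. The angle $\vartheta$ is an increasing concave function of the distance from $\theta$ to $\pi\mathbb Z$, so it is subadditive. For nonzero acoustical wavenumbers this gives

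$$\sin\vartheta_3<\sin\vartheta_1+\sin\vartheta_2,\qquad |\cos\vartheta_3-\cos\vartheta_1|\le\vartheta_2/\sqrt2<\sin\vartheta_2.$$

The remaining combinations are excluded by $\Omega_-<1<\Omega_+\le\sqrt2$.

Label the modes in (3) by $1,2,3$. For $k_1\ne k_2$, their resonant term in (1) is

$$K_0=g\,(a_1a_2\bar a_3+\text{c.c.}),\qquad g=\frac\alpha2\sqrt{\frac{\omega_1\omega_2\omega_3}{\kappa^3N}}\,\sin\Psi,\qquad\Psi=\psi_1+\psi_2-\psi_3.\tag{4}$$

For $k_1=k_2$ the coefficient is halved. Multiplying the three numbers $\rho_je^{\pm2i\psi_j}$ and taking the imaginary part, we find

$$\rho_1\rho_2\rho_3\sin2\Psi=\mu\sqrt{1-\mu}\,\sin\theta_1\sin\theta_2\sin(\theta_1+\theta_2).\tag{5}$$

Thus $g\neq0$ when $k_3\not\equiv0$. When $k_3\equiv0$ we have $\Psi=0$, and the resonance has no coupling. From now on a *triad* means a solution of (3) with $k_3\not\equiv0$.

## 3 Isolation of resonant triads

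Each triad has a mirror image $(-k_1,-k_2,-k_3)$. We call a triad *isolated* if, at its mass ratio, the lattice has no triad other than these two. The criterion of [8] is an open condition on $(k_1/N,k_2/N)$, so the number of triads, over all mass ratios, grows like $N^2$.

**Theorem 1.**

*(a) If $N$ is odd or a power of two, every triad is isolated.*

*(b) At a given mass ratio, at most $4224$ pairs $(k_1/N,k_2/N)$ modulo $1$ form a triad, for all $N$ together.*

*(c) There is an absolute constant $C$ such that, for every $N$, at most $CN$ triads over all mass ratios fail to be isolated.*

### 3.1 Algebraic form of the resonance condition

In this section we take $\theta_3=-\theta_1-\theta_2$ and write

$$z_j=e^{2i\theta_j}\neq1,\qquad S_j=4\sin^2\theta_j=2-z_j-z_j^{-1},\qquad\Sigma=S_1+S_2+S_3.$$

The numbers $|\sin\theta_j|$ are the sides of a nondegenerate triangle. The law of cosines gives two equivalent identities:

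$$(S_2+S_3-S_1)^2=S_2S_3(4-S_1),\qquad\Sigma^2=4\sum_{i<j}S_iS_j-S_1S_2S_3.\tag{6}$$

The signed frequencies $W=(\Omega_1,\Omega_2,-\Omega_3)$ of a triad satisfy

$$W_1+W_2+W_3=0,\qquad x_j(2-x_j)=\mu S_j/4,\qquad x_j=W_j^2.\tag{7}$$

Consider all complex solutions of (7) with $\mu\ne0$. If $w$ is proportional to $W$ and $x_j=\lambda w_j^2$, then (7) becomes

$$\frac{S_j}{w_j^2}=P-Qw_j^2,\qquad\lambda=\frac{2Q}{P},\qquad\mu=\frac{16Q}{P^2}.\tag{8}$$

Multiply the first equation by $w_2^2-w_3^2=-w_1(w_1+2w_2)$ and sum cyclically. The three linear equations for $P,Q$ are compatible exactly when

$$\Sigma+2\Big(S_1\frac{w_2}{w_1}+S_2\frac{w_3}{w_2}+S_3\frac{w_1}{w_3}\Big)=0.\tag{9}$$

For $w=(q,1-q,-1)$, the left side decreases strictly from $+\infty$ to $-\infty$ on $0<q<1$. By symmetry, for each $j$ there is one real root with $|w_j|$ largest. Since (9) is a cubic, there are no other roots. Hence every solution of (7) satisfies

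$$x_j\in\mathbb R,\qquad\mu\sin^2\theta_j=1-(1-x_j)^2\le1.\tag{10}$$

Conversely, each root of (9) gives a solution. Indeed, $P=0$ or $Q=0$ would make $|\sin\theta_j|$ proportional to $w_j^2$ or to $|w_j|$, against the strict triangle inequality.

Let $\mu_j(\theta)$ be the value of $\mu$ at the root with $|w_j|$ largest. It is an algebraic function of $z$, and it is analytic in each triangle cut out by the lines $\theta_i\in\pi\mathbb Z$. The resonant mass ratio of (3) is given by $\mu=\mu_3$, provided $\mu_3<1$. On the medians of a triangle, with $s=\sin\theta_2$,

$$\mu_3=\frac{12}{(3+s^2)^2}\quad(\theta_1\equiv\theta_2),\qquad\mu_3=\frac1{s^2(2-s^2)^2}\quad(\theta_2\equiv\theta_3).\tag{11}$$

The first formula follows from (8) with $w=(1,1,-2)$, and the second is checked in Section 6.1. At $s^2=1/2$ they give the mass ratios $4/3$ and $2$ of [9].

At fixed $\mu$, the unordered triple $\{S_1,S_2,S_3\}$ determines a triad up to its mirror image. The triple fixes the $z_j$ up to permutation and simultaneous inversion. If both index 1 and index 3 could be optical, subtracting the two relations (3) would give equal values of $\Omega_++\Omega_-$ at $\theta_1$ and $\theta_3$. Then $S_1=S_3$, and the two choices give the same triad up to its mirror image.

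### 3.2 Lattices with $N$ odd or a power of two

We recover the triad from its mass ratio by a 2-adic expansion. Fix a valuation $v$ on the algebraic numbers with $v(2)=1$. A congruence modulo $2^r$ means that the difference has valuation at least $r$.

Put $v_j=v(S_j)$. For odd $N$ all $v_j$ vanish. For $N$ a power of two, $v_j=4/o_j$, where $o_j$ is the order of $z_j$, and the two smallest $v_j$ are equal. Suppose that no $z_j$ equals $-1$, so that $0\le v_j\le1$. The remaining case is treated in Appendix A.

By (6),

$$v(\Sigma)=\tfrac12(v_1+v_2+v_3)<1+\min_jv_j.$$

Equation (9) then shows that the $v(w_j)$ are not all equal. Since the $w_j$ sum to zero, two valuations are equal and the third is larger. Relabel so that the larger one belongs to $w_3$, which need no longer be the optical index, and scale to $w_3=-2$. Then $w_1+w_2=2$ and $\gamma=v(w_1)=v(w_2)<1$. Equation (9) reads

$$S_3w_1=\Sigma+\frac{2S_1w_2}{w_1}-\frac{4S_2}{w_2}=S_2+S_3-S_1+\Delta,\qquad\Delta=\frac{4S_1}{w_1}-\frac{4S_2}{w_2}.$$

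The first form gives $v(S_3w_1)=v(\Sigma)$, that is,

$$2\gamma=v_1+v_2-v_3.\tag{12}$$

The second form and (6) give

$$S_3w_1^2=S_2(4-S_1)+2w_1\Delta-\Delta^2/S_3\equiv S_2(4-S_1)\pmod8,$$

because $v(2w_1\Delta)\ge3$ and $v(\Delta^2/S_3)\ge4-|v_1-v_2|\ge3$.

Set $M=64/\mu$ and $B=4Q$. From (8) with $j=1,3$ we obtain

$$4P=S_3+4B,\qquad B=\frac{S_3(1-\eta)}{w_1^2-4},\qquad\eta=\frac{4S_1}{S_3w_1^2}.$$

Here $v(\eta)=2-v_2\ge1$ and $v(B)=2v_3-v_1-v_2\ge-1$. It follows that

$$M=\frac{(S_3+4B)^2}{B}\equiv\frac{S_3^2}{B}=S_3w_1^2+\frac{4(S_1-S_3)}{1-\eta}\pmod8.$$

Combining the last two congruences yields

$$-M\equiv\Phi:=S_1S_2-4\Sigma\pmod8.\tag{13}$$

We also have $\lambda=2B/(S_3+4B)$ and $v(4B)>v_3$, so that

$$v(x_1)=v(x_2)=1.\tag{14}$$

Now let $N$ be odd. We compare $\Phi^2$ with the Frobenius image of $\Phi$, a device familiar from work on torsion points [13]. The automorphism $F:z\mapsto z^2$ of the cyclotomic field preserves $v$, and $F(S_j)=S_j(4-S_j)$. By (6), $F(\Sigma)\equiv\Sigma^2\equiv S_1S_2S_3\pmod2$. Therefore

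$$F(\Phi)-\Phi^2\equiv4S_1S_2(S_1+S_2)+4\Sigma^2\equiv4S_1S_2\,\Sigma\pmod8.\tag{15}$$

By (13) and (15), the mass ratio determines $S_1S_2$ and $\Sigma$ in the residue field of $v$. It then determines $S_3=\Sigma^2/(S_1S_2)$ and the pair $\{S_1,S_2\}$ in that field. Finally, for roots of unity of odd order,

$$S(z)-S(z')=(z'-z)\big(1-1/(zz')\big)$$

has valuation zero unless $z'=z^{\pm1}$. Thus the mass ratio determines $\{S_1,S_2,S_3\}$ itself. This proves (a) for odd $N$. Appendix A deduces the same conclusion from (13) for powers of two.

### 3.3 Lattices of arbitrary size

Define

$$G(\mu;z)=\prod\big(x_1^2+x_2^2+x_3^2-2x_1x_2-2x_2x_3-2x_3x_1\big),$$

where the product runs over the eight choices $x_j=1\pm\rho_j$. It is even in each $\rho_j$, so it is a polynomial of total degree at most 8 in the $\mu S_j$. It vanishes exactly when (7) has a solution.

**Proof of (b).** Beukers and Smyth [14] showed that a Laurent polynomial in two variables has at most $22\mathcal A$ zeros in roots of unity, where $\mathcal A$ is the area of its Newton polygon. The only exception is when it has a factor $z_1^iz_2^j-\zeta$ with $\zeta$ a root of unity.

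Fix $0<\mu<1$. Suppose $G$ vanishes on a circle $z_1^iz_2^j=\zeta$ of the unit torus, other than one of the circles $z_l=1$. After relabelling, the equation $\Omega_-(\theta_1)+\Omega_-(\theta_2)=\Omega_+(\theta_3)$ holds on an infinite closed subset of this circle. The band gap forces $z_1,z_2\ne1$ on that subset, so the equation is analytic near it. It therefore holds on the whole circle. This is impossible, since $z_1$ or $z_2$ takes the value 1 there.

We may thus apply [14] after dividing out the factors $z_l-1$. The Newton polygon fits inside eight times the hexagon with vertices $\pm(1,0),\pm(0,1),\pm(1,1)$. Hence $\mathcal A\le192$, and $22\cdot192=4224$.

**Proof of (c).** Consider all pairs $(z,z')$ of triads with a common mass ratio that are not related by permutation and inversion. By Laurent's theorem [15], the Zariski closure of a set of torsion points is a finite union of torsion translates of subtori. We show that no component of the closure of these pairs projects onto the whole $z$-torus.

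Suppose one does. The rational function $\prod_jG(\mu_j(z);z')$ vanishes on it. The component contains the graph of a real affine map $\theta\mapsto\theta'(\theta)$ through one of our pairs. By analyticity, on each triangle one factor vanishes identically along this graph. If it is the factor $j=3$, then (10) gives

$$\mu_3(\theta)\sin^2\theta_i'(\theta)\le1,\qquad i=1,2,3.\tag{16}$$

By (11), $\mu_3\sim1/(4h^2)$ as $h\to0$ along the two medians $\theta\equiv h(-2,1,1)$ and $\theta\equiv h(1,-2,1)$. Hence $\theta'\equiv0\pmod\pi$ at two vertices of every triangle. The vertices with this property form a coset of a subgroup of the vertex lattice, with density at least $2/3$. They are therefore all the vertices.

So each $\theta_i'$ is, modulo $\pi$, a nonzero linear form $L$ with integer coefficients. By (16), the integers $L(-2,1,1)$ and $L(1,-2,1)$ have modulus at most 2. They are also congruent modulo 3. This leaves

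$$L\in\{\pm\theta_1,\pm\theta_2,\pm\theta_3,\pm2\theta_3\}.$$

The three forms sum to zero. Up to order and a common sign, $\theta'$ is thus $(\theta_1,\theta_2,\theta_3)$ or $(\theta_3,\theta_3,-2\theta_3)$. The first case contradicts the choice of the pair. In the second, $\mu_3$ takes at most three values on each segment of constant $\theta_3$, so it is constant there. The first formula in (11) then gives $\mu_3\le4/3$ on the whole triangle, contradicting the second.

Every non-isolated triad therefore satisfies one of finitely many fixed nontrivial relations $\ell_1k_1+\ell_2k_2\equiv0\pmod N$. Each has $O(N)$ solutions, which proves (c).

## 4 The three-mode system and its frequencies

The Hamiltonian (4) generates the classical integrable system [16]

$$ia_1'=ga_3\bar a_2,\qquad ia_2'=ga_3\bar a_1,\qquad ia_3'=ga_1a_2,\tag{17}$$

where the prime denotes $d/d\tau$. With $I_j=|a_j|^2$, its invariants are $K_0$, $J_1=I_1+I_3$ and $J_2=I_2+I_3$. Moreover,

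$$(I_3')^2=4g^2I_3(J_1-I_3)(J_2-I_3)-K_0^2.$$

If $d_1<d_2<d_3$ are the roots of this cubic, $I_3$ oscillates between $d_1$ and $d_2$ with period

$$T_0=\frac{2\,\mathsf K(m)}{|g|\sqrt{d_3-d_1}},\qquad m=\frac{d_2-d_1}{d_3-d_1},\tag{18}$$

where $\mathsf K$ is the complete elliptic integral with parameter $m$.

The values of the invariants with $K_0>0$ and three distinct real roots form a connected open set. Each corresponds to a Liouville torus with analytic action–angle variables nearby. The case $K_0<0$ follows from $a\mapsto-a$, and the two cases cover almost all data. Since $(\arg a_j)'=-K_0/(2I_j)$, the frequency vector is

$$\nu=\frac{(2\pi,\Theta_1,\Theta_2)}{T_0},\qquad\Theta_j=\int_0^{T_0}\frac{K_0}{2I_j}\,d\tau.$$

We need to know that the image of $\nu$ lies in no plane through the origin. Three limits of $(\Theta_1,\Theta_2)$ show this.

- Let $K_0\to0^+$ with $J_1>J_2$. Then $\Theta_1\to0$. The substitution $I_2=K_0^2q/(4g^2J_2(J_1-J_2))$ gives $\Theta_2\to\int_1^\infty dq/(q\sqrt{q-1})=\pi$.
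- With $J_2>J_1$, the same limit gives $(\pi,0)$.
- Let $J_1=J_2=J$ and let $K_0$ tend to its maximum. Then $I_3\to J/3$ and $T_0\to\pi/(|g|\sqrt J)$, so the limit is $(\pi/\sqrt3,\pi/\sqrt3)$.

These points are not collinear. Hence $1,\Theta_1,\Theta_2$ are linearly independent functions.

## 5 Recurrence in the full lattice

Call a triad *regular* if $k_1\not\equiv k_2$ and no $k_j$ equals $N/2$. It then involves, with its mirror image, six distinct modes. By Theorem 1, all but $O(N)$ triads are both isolated and regular.

**Theorem 2.** *Fix $N$ and the mass ratio of an isolated regular triad. For almost every $a^0\in\mathbb C^{2N-1}$ there are $b,\epsilon_0>0$ with the following property. For $0<\epsilon<\epsilon_0$, the solution of (1) with $a(0)=\epsilon a^0$ satisfies, uniformly for $|t|\le\exp(\epsilon^{-b})$,*

$$|a_j(t)|^2=\epsilon^2\big[I_j(\tau_*(t))+O(\epsilon^{1/2})\big],\qquad j=1,2,3.$$

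*Here $I_j$ are the periodic actions of the solution of (17) with data $a^0$, and the clock $\tau_*$ satisfies $\tau_*(0)=0$ and $d\tau_*/dt=\epsilon\,(1+O(\epsilon^{1/2}))$. The same holds for the mirror triad, with its own clock. The total harmonic energy of all other modes changes by $O(\epsilon^{5/2})$.*

The other modes may carry as much energy as the triad itself.

### 5.1 Normal form

Rescale $a$ by $\epsilon$, so that $H=H_2+\epsilon H_3+O(\epsilon^2)$. By conservation of energy the solution stays in a fixed ball.

At a resonant mass ratio, $\mu$ and all the $\Omega_{\pm,k}$ are algebraic. Taking the norm to $\mathbb Q$ shows that, for each integer vector $\ell$, either $\ell\cdot\omega=0$ or $|\ell\cdot\omega|\ge C^{-1}|\ell|^{-C}$.

We perform two ordinary Birkhoff steps, which leave a remainder $O(\epsilon^3)$, and then apply the averaging lemma of Appendix B. The result is

$$H=H_2+\epsilon K+\epsilon^2Z+O\big(2^{-\epsilon^{-\beta}}\big),\qquad\{H_2,Z\}=0,\qquad\beta>0.\tag{19}$$

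Here $K$ is the resonant part of $H_3$, and $Z$ is analytic and bounded uniformly in $\epsilon$ on a large fixed polydisc. The change of variables is $O(\epsilon)$-close to the identity and agrees with the first Birkhoff step up to $O(\epsilon^2)$.

Pass to the frame rotating with $H_2$, which preserves every $|a_j|$, and to the time $\tau=\epsilon t$. The motion is then that of $K+\epsilon Z$ with an exponentially small forcing. For $b$ small enough, the integrated forcing is smaller than any power of $\epsilon$ on $|t|\le\exp(\epsilon^{-b})$.

### 5.2 Averaging over the recurrence

The function $Z$ may contain resonances of higher order. We remove their effect on the triad by a second averaging.

By isolation and regularity, $K$ is the sum of two decoupled Hamiltonians of the form (4). Let $(A,\varphi)\in\mathbb R^6\times\mathbb T^6$ be their action–angle variables, and let $\zeta$ denote the other modes.

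The six frequencies are linearly independent functions. Indeed, they are homogeneous of degree one in the amplitudes. Scaling either triad to zero therefore reduces a linear relation to one excluded in Section 4.

Kleinbock and Margulis [17] proved the following. If $1,f_1,\dots,f_n$ are linearly independent real analytic functions on a connected open set, then at almost every point there is $C$ with $|\ell_0+\sum\ell_if_i|\ge C^{-1}|\ell|^{-n-1}$ for all integer $\ell\neq0$. Applied to the frequency ratios, this shows that the frequency vector at the initial actions $A^0$ is Diophantine for almost every $a^0$.

Apply Appendix B again, now with $h=K(A)$ and $f=\epsilon Z$. A change of variables of size $O(\epsilon^{1/2})$ gives the Hamiltonian $K(A)+h_*(A,\zeta)$, with $h_*=O(\epsilon)$, up to an exponentially small remainder. It is defined for $|A-A^0|<\epsilon^{1/8}$.

The new actions are constant up to any power of $\epsilon$ for $|t|\le\exp(\epsilon^{-b})$, and $\zeta$ is bounded by the energy. The solution therefore stays in this domain, with $A=A^0+O(\epsilon^{1/2})$. Cauchy's estimate gives $\partial_Ah_*=O(\epsilon^{7/8})$, so

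$$\varphi'=\partial_AK(A^0)+O(\epsilon^{1/2}).$$

The $I_j$ of a triad depend only on its actions and on its angle of frequency $2\pi/T_0$. Define $\tau_*$ as $T_0/2\pi$ times the increment of that angle. This gives the stated estimates. The last assertion follows because the harmonic energy of a triad is $\omega_1J_1+\omega_2J_2$. Theorem 2 is proved.

## 6 Recurrence of a single optical mode

A single optical mode is an equilibrium of (17), so Theorem 2 does not apply to it. We consider the triads in which the optical mode $k$ decays into the acoustical modes $2k$ and $-k$. For these, the nonlinearity supplies its own seed.

Let $0<k<N/2$, $\theta=\pi k/N$, $s=\sin\theta$ and $c=\cos\theta$. By (11), the resonance occurs at

$$\mu=\frac1{s^2(1+c^2)^2},\tag{20}$$

and $\mu<1$ exactly when $s>(\sqrt5-1)/2$. We release the chain from rest with

$$r(0)=\epsilon\operatorname{Re}e_{+,k}.\tag{21}$$

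This is the optical standing wave with $y_{-n}=-y_n$, and its harmonic energy is $E_0=\kappa N\epsilon^2/2$. Up to a lattice shift, the simulation of [8] is the case $k/N=3/8$, for which (20) gives $m_2/m_1\approx1.983$.

Let $E_1,E_2,E_3$ be the energies of the standing waves $(-,2k)$, $(-,k)$, $(+,k)$. With $\Psi=\psi(2\theta)-2\psi(\theta)$, define

$$\Gamma=\frac{\epsilon|\alpha\sin\Psi|}{4\kappa}\sqrt{\omega_1\omega_2},\qquad\delta=\frac{\epsilon|\alpha\cos\Psi|}{2\kappa}\sqrt{\frac{\omega_3}{\omega_1}}\;\frac{2\omega_3^2-\omega_1^2}{4\omega_3^2-\omega_1^2}.\tag{22}$$

Both are nonzero by (5).

**Theorem 3.** *Let $k/N$ have denominator at least 5 in lowest terms, let $s>(\sqrt5-1)/2$, and let (20) hold. Fix $0<\sigma<1$. For small $\epsilon$, the solution with data (21) has return times $0=t_0<t_1<\cdots$ covering $0\le t\le\epsilon^{-2+\sigma}$, with*

$$t_{i+1}-t_i=\frac2\Gamma\Big(\ln\frac4\delta+o(1)\Big).\tag{23}$$

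*On the cycle $[t_i,t_{i+1}]$, with midpoint $\bar t_i$,*

$$\frac{E_3}{E_0}=\tanh^2\Gamma(t-\bar t_i)+o(1),\qquad\frac{E_{1,2}}{E_0}=\frac{\omega_{1,2}}{\omega_3}\operatorname{sech}^2\Gamma(t-\bar t_i)+o(1).\tag{24}$$

*The other modes carry a fraction $O(\epsilon^2)$ of the energy. All errors are uniform in $i$ and $t$ as $\epsilon\to0$. For $k/N=3/8$, the same statements hold on $0\le t\le\exp(\epsilon^{-b})$ for some $b>0$.*

The dynamics preserves the spatial period of (21), so we may assume $\gcd(k,N)=1$ and $N\ge5$. It also preserves the symmetry $y_{-n}=-y_n$. In this subspace the modes are $\operatorname{Re}e_{\pm,jk}$ for $0<j<N/2$, together with the acoustical mode $j=N/2$ when $N$ is even. We write $\zeta$ for those outside the triad.

### 6.1 Relations among the frequencies

Equation (2) can be written as $\sqrt2\,\Omega_\pm=\sqrt{1+\sqrt\mu|\sin\theta|}\pm\sqrt{1-\sqrt\mu|\sin\theta|}$. With (20), this gives

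$$\sqrt{2(1+c^2)}\;\Omega_{\pm,jk}=\sqrt{1+c^2+U_j}\pm\sqrt{1+c^2-U_j},\qquad U_j=\frac{|\sin j\theta|}{\sin\theta}.\tag{25}$$

Put $R=\sqrt{2+c^2}$. The right side equals $R\pm c$ for $j=1$, and $2$ or $2c$ for $j=2$. The identity $2c+(R-c)=R+c$ confirms the second formula in (11). We need four further facts.

**(i) The ratio $\omega_1/\omega_2$ is irrational.** Otherwise $c^2$ is rational. This forces $N=6$ and $s=1/2$, which is excluded.

**(ii) No frequency of a mode $\zeta$ lies in $\mathbb Z\omega_1+\mathbb Z\omega_2$.** Let $3\le j\le N/2$. The number $\rho_j^2=1-U_j^2/(1+c^2)^2$ is a rational function of $e^{2i\theta}$ over $\mathbb Q$. At the Galois conjugate $\theta=\pi/N$ it is negative, because there $U_j\ge4c^2-1>1+c^2$. Hence $\Omega_{\pm,jk}^2$ has a non-real conjugate. By contrast, all conjugates of $(\ell c+\ell'R)^2/(2+2c^2)$ are real for integers $\ell,\ell'$.

It remains to exclude $2=\ell c+\ell'R$. This would give

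$$(\ell'^2-\ell^2)c^2+4\ell c+2\ell'^2-4=0.$$

The constant term is nonzero, so $c$ has degree at most 2. Then $\theta=2\pi/5$ and $4c^2+2c-1=0$. Comparing coefficients yields $\ell^2+9\ell-2=0$, which has no integer root.

**(iii) The triad is isolated.** Galois conjugates of a solution of (7) are again solutions. By (10), the squared frequencies $\Omega^2$ in any triad have only real conjugates. The argument in (ii) then leaves only $j=1,2$. Among these modes, (i) and (ii) exclude every other relation of the form (3).

**(iv) For $\theta=3\pi/8$, every function commuting with $H_2$ commutes with $J_1$ and $J_2$.** Here $R=(1+2\sqrt2)c$, so in the units of (25) the triad frequencies are $2c$, $2\sqrt2c$ and their sum. The other frequencies are $2$ and integer combinations of

$$\sqrt5\,c,\qquad\sqrt{2-3c^2},\qquad\sqrt{2-s^2\pm1/s}.$$

The squares of these four numbers lie in the totally real field $\mathbb Q(c)=\mathbb Q(\cos\frac\pi8)$, but the numbers themselves do not. For the first, this is because 5 is unramified. For the others, each radicand has a negative conjugate.

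Taking the trace to $\mathbb Q(c)$ therefore removes them from any integer relation among the frequencies. If $\ell_1,\ell_2,\ell_3$ are the coefficients of the triad, what remains is

$$\ell_0+(\ell_1+\ell_3)c+(\ell_2+\ell_3)\sqrt2c=0.$$

Since $c\notin\mathbb Q(\sqrt2)$, we get $\ell_1+\ell_3=\ell_2+\ell_3=0$, as required.

### 6.2 The acoustical seed

Write $r=\sum\xi_j\operatorname{Re}e_j$. For the triad, the normal variables of the standing waves are defined by $\xi_j=\sqrt{\omega_j/(2\kappa N)}\,(a_j+\bar a_j)$. Their coupling has modulus $|g|/\sqrt2$, and $|g\,a_3(0)|/\sqrt2=\Gamma$.

For $N\ge5$ we have $\sum_n(\operatorname{Re}e_3)^2\operatorname{Re}e_1=-\frac N2\cos\Psi$, while the corresponding sum with $e_2$ vanishes. At second order, the motion $\xi_3=\epsilon\cos\omega_3t$ therefore forces mode 1 but not mode 2:

$$\ddot\xi_1+\omega_1^2\xi_1=\frac{\alpha\epsilon^2\omega_1^2\cos\Psi}{4\kappa}\,(1+\cos2\omega_3t).$$

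The first Birkhoff step subtracts the forced response from $\xi_1$. At $t=0$ this response has zero velocity and equals

$$\frac{\alpha\epsilon^2\cos\Psi}{4\kappa}\Big(1-\frac{\omega_1^2}{4\omega_3^2-\omega_1^2}\Big).$$

Divide all amplitudes by $|a_3(0)|$. In the variables of (19), the initial data are then

$$|a_1|=\delta+O(\epsilon^2),\qquad a_2=O(\epsilon^2),\qquad|a_3|=1+O(\epsilon),\qquad\zeta=O(\epsilon).\tag{26}$$

### 6.3 The recurrence period

Use the time $\tau=\Gamma t$. By (iii), after a possible change of sign of $a_2$, the Hamiltonian in the rotating frame is $K+\epsilon Z$ with $K=2\operatorname{Re}(a_3\bar a_1\bar a_2)$. By (ii), $Z=Z_0(a_1,a_2,a_3)+O(|\zeta|^2)$. By (i), $Z_0$ commutes with $J_1$ and $J_2$.

Let $E_\zeta$ be the harmonic energy of the modes $\zeta$. Up to exponentially small terms,

$$|E_\zeta'|+|J_1'|+|J_2'|\le C\epsilon E_\zeta.$$

For $t\le\epsilon^{-2+\sigma}$, Gronwall's inequality and (26) give

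$$E_\zeta=O(\epsilon^2),\qquad J_i(\tau)-J_i(0)=O(\epsilon^{2+\sigma}).\tag{27}$$

For $\theta=3\pi/8$, the three quantities commute with $Z$ by (iv), so (27) holds up to $t=\exp(\epsilon^{-b})$. The rest of the proof applies on either interval.

Introduce

$$X=I_1+I_2,\qquad Y=4\operatorname{Im}(a_3\bar a_1\bar a_2),\qquad D=J_1-J_2,\qquad J=\tfrac12(J_1+J_2).$$

Then $J=1+O(\epsilon)$ and $X\ge D=\delta^2(1+O(\epsilon^\sigma))$. In particular, $\epsilon^2=O(X)$.

Every monomial of $Z_0$ that involves mode 1 or 2 contains at least two such factors. Hence $Z_0$ is a function of $J$ plus $O(X)$, and its brackets with $X$ and $Y$ are $O(X)$. Conservation of $K+\epsilon Z$, together with $K(0)=O(\epsilon^3)$ and (27), gives $K=O(\epsilon X)$.

For the three-mode system, $X'=Y$ and $Y'=4JX-3X^2+D^2$. For the full system we therefore have

$$X'=Y+O(\epsilon X),\qquad Y'=4X-3X^2+O(\epsilon X).\tag{28}$$

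The identity $Y^2=16I_1I_2I_3-4K^2$ gives in addition

$$Y^2=4(X^2-D^2)(J-X/2)+O(\epsilon^2X^2).\tag{29}$$

Since (29) holds at all times considered, errors do not accumulate from one cycle to the next.

We compare $X$ with the three-mode solution $X_*$ that has $K=0$, $J=1$ and $D=\delta^2$. There are three zones.

1. For $X\le2\delta^2$, the pair $(X,Y)/\delta^2$ obeys $x'=y$, $y'=4x$ up to $O(\epsilon)$. It starts at $(1,0)+o(1)$, or by (29) it enters at $(2,-2\sqrt3)+o(1)$. It follows a translate of $\cosh2\tau$ and leaves transversally, with $Y>0$, after a bounded time.
2. For $2\delta^2\le X\le1$, the sign of $Y$ is constant and $X'=\pm2\sqrt{(X^2-\delta^4)(1-X/2)}\,(1+O(\epsilon^\sigma))$. The crossing time differs from that of $X_*$ by $O(\epsilon^\sigma|\ln\epsilon|)$.
3. For $X\ge1$, the solution enters at $(1,\sqrt2)+o(1)$. By (28) it follows a translate of $2\operatorname{sech}^2\tau$ and leaves transversally, with $Y<0$, after a bounded time.

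The solution thus visits the zones in the order $1,2,3,2,1,\dots$, and each visit lasts as long as for $X_*$ up to $o(1)$. For $i\ge1$, let $t_i$ be the midpoint of the $i$-th return to zone 1. By (18), with roots $0$ and $1\mp\delta^2/2$, the period of $X_*$ is $2\ln(4/\delta)+o(1)$. This proves (23).

On bounded intervals of $\tau$ around the middle of a cycle, $X$ converges to $2\operatorname{sech}^2$. Farther away it is small, by monotonicity in zone 2. This gives (24) and completes the proof.

### 6.4 Linear limit of the period

In the three-mode model, a change of $\alpha$ only rescales time [8]. In the lattice the seed $\delta$ also depends on $\alpha$, and (23) gives a period of order $|\alpha|^{-1}\ln|\alpha|^{-1}$. Since $\epsilon\propto\sqrt{E_0}$, the period is not a power law in either $\alpha$ or $E_0$.

As an illustration, take the parameters quoted in [8]: $N=16$, $m_1=\kappa=1$, $\alpha=0.015$ and $E_0=12.5379$. Evaluating (22) gives $\Gamma\approx2.33\times10^{-3}$ and $\delta\approx5.1\times10^{-3}$. The leading term of (23) is then about $5.7\times10^3$, with local exponent $-1-1/\ln(4/\delta)\approx-1.15$ in $\alpha$. These are values of the asymptotic formula; we have not bounded its remainder at this amplitude.

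## 7 Robustness of recurrence

The proofs use only that $V$ is analytic near equilibrium, with $\kappa>0$ and $\alpha\ne0$. Theorems 2 and 3 therefore hold for the diatomic Toda lattice and for the granular chain with positive precompression. The constants (22) do not involve quartic or higher coefficients. This accounts for the weak dependence on the potential reported in [8].

Theorem 2 also survives small disorder. Changing each mass independently by $O(\epsilon^2)$ adds a term $O(\epsilon^2)$, quadratic in the momenta, to the rescaled Hamiltonian. Its resonant part is absorbed into $Z$ in (19), and Section 5.2 makes no assumption on the form of $Z$. We make no such claim for Theorem 3, whose proof uses the symmetry of the data and of the lattice.

## 8 Conclusion

We have shown that the resonance-induced recurrence of the diatomic FPUT lattice is a property of the full dynamics. The number of exact triads at one mass ratio is bounded independently of the lattice size, and a triad is unique up to its mirror image when $N$ is odd or a power of two. For isolated regular triads, the three-mode system describes the energy exchange for exponentially long times. For a single optical mode, the seed that had to be fitted in [8] is generated by the quadratic force, and it fixes the period (23).

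Two questions remain. We do not know whether non-isolated triads actually occur for the even $N$ not covered by Theorem 1(a). Also, our amplitude thresholds depend on the lattice and on the triad. At fixed amplitude and growing $N$, near-resonances become dense and are expected to drive thermalization [6, 18]. Locating the transition between that regime and the recurrent one would require lower bounds on the detuning of the other triads.

## Appendix A: Isolation when $N$ is a power of two

**Triads containing $z=-1$.** At most one $z_j$ equals $-1$; call it $z_3$. Then $S_1+S_2=S_3=4$, $0<v_1=v_2\le1$ and $\mu=x_3(2-x_3)$.

Put $p=W_1W_2\neq0$, so that $x_1+x_2=x_3-2p$ and $x_1x_2=p^2$. Substituting in $S_1+S_2=S_3$ gives $p=2(x_3-1)$, and then

$$S_1S_2=\frac{128\,(x_3-1)^2(2x_3-1)}{x_3(2-x_3)^2}.\tag{30}$$

The left side has valuation $2v_1\le2$. If $v(x_3)$ and $v(2-x_3)$ were both at most 1, the right side would have valuation at least 4. Two possibilities remain.

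- $v(2-x_3)=1$ and $v(x_3)=5-2v_1$. Then $v(p)=1$ and $v(W_1)=v(W_2)=1/2$. Scaling to $w_3=-2$ gives $\gamma=v_1-1$, which is (12). The derivation of (13) and (14) applies unchanged.
- $v(x_3)=1$ and $v(2-x_3)=3-v_1$. Then $v(M)=2+v_1>2$.

Whenever (13) holds, $v(M)=v_1+v_2\le2$. A triad of the second kind can therefore share its mass ratio only with another of that kind. For these, $x_3$ is the unique root of $x(2-x)=\mu$ with valuation 1, and (30) determines $\{S_1,S_2\}$.

It remains to compare two triads that satisfy (13) and (14) with the same $M$. Primes refer to the second triad.

**Equality of $\{S_1,S_2\}$.** The sum $v_1+v_2$ of two powers of 2 determines both terms. We may thus assume $4\le o_1=o_1'\le o_2=o_2'$. Put $u_j=z_j+z_j^{-1}$, so that

$$\Phi=u_1u_2+2(u_1+u_2)+4u_3-20\equiv\Phi'\pmod8.\tag{31}$$

Only one prime of the cyclotomic field lies over 2, so (31) holds coefficient by coefficient in the basis $e^{2\pi ij/N}$, $0\le j<N/2$. For $z$ of order 4, $u(z)=0$. For $z$ of order $o\ge8$, $u(z)$ is a signed sum of two distinct basis elements of order $o$. Two such sums are equal up to sign or have disjoint supports. Note also that $u_1u_2=u(z_1z_2)+u(z_1/z_2)$.

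Suppose $o_1<o_2$. Then $z_1z_2^{\pm1}$ have order $o_2$, and the terms of order $o_1$ in (31) give $u_1=u_1'$. Hence

$$(u_1+2)(u_2-u_2')\equiv0\pmod4.$$

Since $v(u_1+2)=v_1\le1$, we get $u_2'=\pm u_2$. The minus sign requires $v_1+v_2\ge1$, and so $z_1=\pm i$. In that case $u_1=0$ and $u_3'=\pm u_3$, whence $\Phi-\Phi'\equiv4u_2\not\equiv0\pmod8$. Therefore $u_2'=u_2$.

Suppose $o_1=o_2$. If both equal 4, then $u_1,u_2,u_1',u_2'$ all vanish. Otherwise $z_1z_2^{\pm1}$ have lower order, and (31) gives $u_1+u_2\equiv u_1'+u_2'\pmod4$. There are three cases.

- If $u_1\ne\pm u_2$, comparing coefficients gives $\{u_1,u_2\}=\{u_1',u_2'\}$.
- If $u_1=-u_2$, then $u_1'=-u_2'$. Now (31) gives $u(z_1^2)\equiv u(z_1'^2)\pmod4$, so $u_1'=\pm u_1$.
- If $u_1=u_2$, then $u_1'=u_2'$. The equation $x(2-x)=16S_1/M$ has just one root of valuation 1, since its right side has valuation at least 3. By (14), $x_1=x_2$, so $w=(1,1,-2)$. The first formula in (11) then gives $S_1=S_1'$.

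In every case we may label the triads so that $S_1=S_1'$ and $S_2=S_2'$.

**Equality of $S_3$.** By (14) and the uniqueness of the root of valuation 1, we have $x_1=x_1'$ and $x_2=x_2'$. Suppose $S_3\ne S_3'$. Then $x_3$ and $x_3'$ are the two numbers $(W_1\pm W_2)^2$, so

$$x_3+x_3'=2(x_1+x_2),\qquad x_3x_3'=(x_1-x_2)^2\ne0.$$

Also $S_3$ and $S_3'$ are the two roots of (6), so $S_3S_3'=(S_1-S_2)^2$. Substituting (7) and cancelling $(x_1-x_2)^2$, we find

$$4-4(x_1+x_2)+(x_1-x_2)^2=(2-x_1-x_2)^2.$$

This gives $x_1x_2=0$, which is impossible. Theorem 1(a) follows.

## Appendix B: The averaging lemma

The following is a standard estimate of Nekhoroshev type (see [19]). We include the proof because the modes $\zeta$ are not averaged in Section 5.2. For $1\le p\le2$, consider either of two settings.

- $h=H_2$, and $\mathcal D_p$ is the complex polydisc $|a_j|,|\bar a_j|<pR_0$.
- $h=K(A)$, and $\mathcal D_p$ is given by $|A-A^0|<p\epsilon^{1/8}$, $|\operatorname{Im}\varphi|<p\sigma_0$ and $|\zeta_j|,|\bar\zeta_j|<pR_0$.

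The constants $R_0,\sigma_0$ are fixed, $\nu$ is the vector of the $d$ frequencies of $h$, and norms are supremum norms.

**Lemma.** *Suppose that, for each $\ell\in\mathbb Z^d$, either $\ell\cdot\nu\equiv0$ or $|\ell\cdot\nu|\ge C^{-1}|\ell|^{-C}$ at the centre of the domain. Let $h_1$ and $f$ be real analytic and $O(\epsilon)$ on $\mathcal D_2$, with $\{h,h_1\}=0$. Then there is $\beta>0$ such that, for small $\epsilon$, a canonical map $\mathcal D_1\to\mathcal D_2$ transforms $h+h_1+f$ into $h+h_*+f_*$, where*

$$\{h,h_*\}=0,\qquad\|h_*-h_1\|\le2\|f\|,\qquad\|f_*\|\le2^{-\epsilon^{-\beta}}.$$

*The map is within $\epsilon^{-1/2}\|f\|$ of the identity.*

**Proof.** Put $n=\lceil\epsilon^{-\beta}\rceil$ and $L=n^2$. For small $\beta$, every divisor $\ell\cdot\nu\not\equiv0$ with $|\ell|\le L$ exceeds $\epsilon^{1/16}$ in modulus on $\mathcal D_2$. We perform $n$ steps, each reducing $p$ by $1/n$.

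At each step, expand $f$ in harmonics of the $d$ angles and write $f=\bar f+f_\le+f_>$. The part $\bar f$ contains the harmonics with $\ell\cdot\nu\equiv0$. It is an average over a closed subgroup of the torus, so $\|\bar f\|\le\|f\|$. The parts $f_\le$ and $f_>$ contain the other harmonics with $|\ell|\le L$ and $|\ell|>L$, respectively. After reducing $p$ by $1/(3n)$, analyticity gives

$$\|f_>\|\le Cn^de^{-n/C}\|f\|.$$

Solve $\{h,\chi\}=-f_\le$, so that $\|\chi\|\le CL^d\epsilon^{-1/16}\|f\|$. By Cauchy's estimate, each derivative costs at most a factor $Cn\epsilon^{-1/8}$. The flow $\phi^t$ of $\chi$ therefore moves points by at most $CnL^d\epsilon^{-3/16}\|f\|$ for $0\le t\le1$. This is much less than the margin $\epsilon^{1/8}/n$.

The map $\phi^1$ replaces $h_1$ by $h_1+\bar f$, and replaces $f$ by

$$f_>+\int_0^1\{h_1+f-(1-t)f_\le,\chi\}\circ\phi^t\,dt.$$

The norm of this new remainder is at most

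$$C\big(n^de^{-n/C}+n^2L^d\epsilon^{11/16}\big)\|f\|\le\tfrac12\|f\|$$

for small $\beta$ and $\epsilon$. The remainders decrease geometrically, so $h_1$ stays $O(\epsilon)$ and the constants are the same at every step. Summing over the $n$ steps proves the lemma. ∎
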